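# The zeta functions of stacks of $G$-zips and truncated Barsotti–Tate groups by direct counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopuhaä-Zwakenberg determined the zeta functions of the stacks of $\hat G$-zips and of truncated Barsotti–Tate groups, using the classification of these objects and the structure of their automorphism groups. We prove both theorems in full generality without either ingredient. The first follows from Lang's theorem and the Bruhat decomposition. The second is one application of the orbit–stabiliser formula to pairs of matrices.

## 1. Introduction

The *mass* of a groupoid $\mathcal C$ is $\#\mathcal C=\sum_x 1/|\mathrm{Aut}(x)|$, summed over isomorphism classes. The zeta function of an algebraic stack $\mathcal X$ of finite type over $\mathbb F_q$ is
$$Z(\mathcal X,t)=\exp\sum_{v\ge1}\#\mathcal X(\mathbb F_{q^v})\,\frac{t^v}{v}.$$
All fields have characteristic $p$. Algebraic groups are smooth and affine, and we identify groups and varieties with their sets of $\bar{\mathbb F}_p$-points.

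### 1.1 The theorems

Let $\hat G$ be an algebraic group over $\mathbb F_{q_0}$ with reductive identity component $G$, and let $\sigma$ be its $q_0$-Frobenius. Let $q$ be a power of $q_0$. Fix a cocharacter $\chi$ of $G$ and a subgroup $\Theta\subset\pi_0(\mathrm{Cent}_{\hat G}\,\chi)$, both defined over $\mathbb F_q$.

Let $\hat L\subset \mathrm{Cent}_{\hat G}\,\chi$ be the preimage of $\Theta$. The group $L=\mathrm{Cent}_G\,\chi$ is connected, so $\Theta=\hat L/L$ is a subgroup of $\pi_0(\hat G)$. Let $P=LU_+$ and $LU_-$ be the opposite parabolic subgroups defined by $\chi$, and put $N=\dim G/P=\dim U_-$. The group
$$\hat E=\{(lu,\sigma(lu')) : l\in\hat L,\ u\in U_+,\ u'\in U_-\}\subset \hat G\times\hat G$$
has component group $\Theta$ and acts on $\hat G$ by $(g,g')\cdot x=gxg'^{-1}$. The stack of $\hat G$-zips of type $(\chi,\Theta)$ is
$$\mathcal Z=\hat G\text{-}\mathsf{Zip}^{\chi,\Theta}_{\mathbb F_q}\cong[\hat E\backslash\hat G_{\mathbb F_q}].$$
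This presentation [PWZ2, Prop. 3.11] comes from trivialising the torsors that make up a zip, and is often taken as the definition.

Choose a maximal torus and a Borel subgroup $T\subset B_L$ of $L$, defined over $\mathbb F_q$, and put $B=B_LU_+$. Let $(W,S)$ be the Coxeter system of $(G,B,T)$, with length function $\ell$. Let $I\subset S$ be the type of $P$, and let ${}^IW$ be the set of shortest representatives of $W_I\backslash W$. We have
$$\mathrm{Norm}_{\hat G}(T)/T=W\rtimes\Omega,$$
where $\Omega\cong\pi_0(\hat G)$ is the stabiliser of $B$. In particular $\sigma$ acts on $\Omega$, and $\Theta\subset\Omega$.

Since Borel pairs of $L$ are conjugate, each $\theta\in\Theta$ has a lift $l_\theta\in\hat L$ normalising $T$ and $B_L$. This lift centralises $\chi$, so it also normalises $U_+$, $B$ and $P$. Hence $l_\theta$ represents $\theta\in\Omega$, and conjugation by $\theta$ preserves $S$, $I$, ${}^IW$ and $\ell$. Thus $\Theta$ acts on ${}^IW\Omega$ by
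$$\theta\cdot w\omega=\theta\, w\omega\,\sigma(\theta)^{-1}=(\theta w\theta^{-1})\,(\theta\omega\sigma(\theta)^{-1}).\tag{1}$$
Put
$$\Xi=\Theta\backslash{}^IW\Omega,\qquad a(w\omega)=N-\ell(w).$$
The group $\Gamma=\mathrm{Gal}(\bar{\mathbb F}_q/\mathbb F_q)$ acts on $\Xi$, and $a$ descends to $\Gamma\backslash\Xi$. Let $f(\xi)$ be the size of the $\Gamma$-orbit of $\xi$. These are the $\Xi^{\chi,\Theta}$, $a$ and $f$ of [LZ], written more simply; §5.1 checks that the definitions agree.

**Theorem A** ([LZ, Thm. 1.1]). *For all $\hat G,\chi,\Theta$ as above,*
$$Z(\mathcal Z,t)=\prod_{\xi\in\Gamma\backslash\Xi}\frac1{1-(q^{-a(\xi)}t)^{f(\xi)}}.$$

**Theorem B** ([LZ, Thm. 1.2]). *Let $h,n\ge1$ and $0\le d\le h$. Let $\mathsf{BT}_n^{h,d}$ be the stack over $\mathbb F_p$ of truncated Barsotti–Tate groups of level $n$, height $h$ and dimension $d$. With $W=S_h$ and $W_I=S_d\times S_{h-d}$,*
$$Z(\mathsf{BT}_n^{h,d},t)=\prod_{w\in{}^IW}\frac1{1-p^{\ell(w)-d(h-d)}\,t}.$$
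*In particular, this zeta function does not depend on $n$.*

### 1.2 Previous work

Both theorems are due to Lopuhaä-Zwakenberg [LZ], whose proofs are the only ones I know. They count the forms of each geometric isomorphism class separately.

For Theorem A this requires the results of Pink, Wedhorn and Ziegler on the classification of the $\hat E$-orbits, their dimensions and their stabilisers [PWZ1, Thms. 7.5, 8.1, 10.10]. The dimension and stabiliser theorems are first extended to disconnected groups.

For Theorem B one stratifies by the level-one truncation. One then uses, in addition, the group actions studied by Vasiu [Va] and Gabber–Vasiu [GV], and a point count for quotients of affine space by groups with unipotent identity component.

In related work, Brokemper [Br] studies the Chow rings of these stacks. Yaylali [Ya1, Ya2] studies motives of stacks of displays and shtukas and compares different truncation levels.

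### 1.3 What is new

The contribution of this paper is the proofs. They count the whole stack at once and use no classification of zips or Barsotti–Tate groups, no information about their automorphism groups, and no result of [LZ]. Theorem B is proved independently of Theorem A.

When $\hat G=G$ is connected, the whole argument for Theorem A is
$$\#\mathcal Z(\mathbb F_Q)=\frac{|G(\mathbb F_Q)|}{|\hat E(\mathbb F_Q)|}=\frac{|G(\mathbb F_Q)|}{Q^N|P(\mathbb F_Q)|}=Q^{-N}\,|(P\backslash G)(\mathbb F_Q)|,$$
followed by the Bruhat decomposition. So the set ${}^IW$ enters through the cells of a flag variety. In general we average a twisted form of this calculation over $\Theta$.

The proofs occupy §§2–4. Besides the presentation of $\mathcal Z$ above, they use only textbook facts on algebraic groups and classical Dieudonné theory over a finite field.

## 2. Standard counting facts

Let $K=\mathbb F_Q$. By a *Frobenius* of an algebraic group $H$ we mean the Frobenius endomorphism of a $K$-structure on $H$. If $F$ is a Frobenius and $e\in H$, then so is the inner twist
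$$F_e(h)=eF(h)e^{-1}.$$
We use three facts, valid for any Frobenius $F$; see [Bo, §§14–16, 21] and [DM].

**(L) Lang's theorem.** If $H$ is connected, then $h\mapsto hF(h)^{-1}$ is surjective, and its fibres are cosets of $H^F$. Consequently $|(H'\backslash H)^F|=|H^F|/|H'^F|$ for every connected $F$-stable closed subgroup $H'$.

**(U)** If $H$ is connected and unipotent, then $|H^F|=Q^{\dim H}$.

**(B)** If $G$ is connected reductive and $T\subset B\subset P$ are $F$-stable, with $P$ of type $I$, then
$$\frac{|G^F|}{|P^F|}=\sum_{w\in{}^IW,\ F(w)=w}Q^{\ell(w)}.$$

Fact (B) is the Bruhat decomposition. The variety $P\backslash G$ is the disjoint union of the cells $P\backslash PwB$ for $w\in{}^IW$, and $F$ permutes the cells as it permutes the $w$. An $F$-stable cell is in $F$-equivariant bijection with a connected unipotent group of dimension $\ell(w)$, so (L) and (U) give the formula.

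For an abstract group $A$ acting on a set $Y$, write $[A\backslash Y]$ for the action groupoid. If $A$ and $Y$ are finite, its mass is $|Y|/|A|$. If $A'\subset A$ has finite index and the stabilisers are finite, then
$$\#[A'\backslash Y]=(A:A')\cdot\#[A\backslash Y].\tag{2}$$
Indeed, for a single orbit $Y=A/C$, the groupoid $[A'\backslash Y]$ is equivalent to that of $C$ acting on $A'\backslash A$, which has mass $(A:A')/|C|$.

The next lemma is a standard consequence of Lang's theorem; compare [Be], [Su] and [LZ]. We include its proof.

**Lemma 1.** *Let an algebraic group $H$ act on a variety $X$, all over $K$, with Frobenius $F$. Let $\mathcal R\subset H$ be a set of representatives for $H/H^0$. Then*
$$\#[H\backslash X](K)=\frac1{|\mathcal R|}\sum_{e\in\mathcal R}\frac{|X^{eF}|}{|(H^0)^{F_e}|},\qquad\text{where } X^{eF}=\{x\in X: e\cdot F(x)=x\}.$$

*Proof.* A $K$-point of $[H\backslash X]$ is an $H$-torsor over $K$ with an equivariant map to $X$. A geometric point $y$ of the torsor determines its image $x\in X$ and the element $e\in H$ with $eF(y)=y$. By Galois descent, this identifies $[H\backslash X](K)$ with $[H\backslash Y]$, where
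$$Y=\{(e,x)\in H\times X:eF(x)=x\},\qquad h\cdot(e,x)=(heF(h)^{-1},hx).\tag{3}$$
Every $e$ gives a continuous descent datum, since it lies in a finite $F$-stable subgroup of $H$.

Now $heF(h)^{-1}=hF_e(h)^{-1}e$. By (L), the $H^0$-orbit of $e$ under this action is its whole connected component. Its stabiliser is $(H^0)^{F_e}$. Hence
$$[H^0\backslash Y]\simeq\coprod_{e\in\mathcal R}\,[(H^0)^{F_e}\backslash X^{eF}].$$
The groups and sets on the right are finite. Take masses and apply (2). ∎

## 3. Proof of Theorem A

Fix $v\geq1$. Put $Q=q^v$ and $K=\mathbb F_Q$, and let $F$ be the $Q$-Frobenius. Let $E$ be the identity component of $\hat E$. We apply Lemma 1 to $\hat E$ acting on $\hat G$, with the representatives $(l_\theta,\sigma(l_\theta))$ for $\theta\in\Theta$.

Fix $\theta$, and write $l=l_\theta$ and $e=(l,\sigma(l))$. The Frobenius $F_l$ of $G$ preserves $T$, $B$ and $P$, and acts on $W$ by $w\mapsto\theta F(w)\theta^{-1}$.

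**The denominator.** The first projection $E\to P$ is surjective and intertwines $F_e$ with $F_l$. Its kernel $1\times\sigma(U_-)$ is connected and unipotent of dimension $N$. By (L) and (U),
$$|E^{F_e}|=Q^N\,|P^{F_l}|.\tag{4}$$

**The numerator.** We count the fixed points on $\hat G$ of $\tau(x)=lF(x)\sigma(l)^{-1}$. This map preserves the component $\omega\in\Omega$ exactly when $\theta F(\omega)\sigma(\theta)^{-1}=\omega$.

Let $Gx_0$ be such a component, and write $\tau(x_0)=g_0x_0$ with $g_0\in G$. Since $\tau(gx_0)=F_l(g)g_0x_0$, the point $gx_0$ is fixed exactly when $g^{-1}F_l(g)=g_0^{-1}$. By (L), this equation has $|G^{F_l}|$ solutions. Therefore
$$|\hat G^{eF}|=|G^{F_l}|\cdot\bigl|\{\omega\in\Omega:\theta F(\omega)\sigma(\theta)^{-1}=\omega\}\bigr|.\tag{5}$$

**The quotient.** Divide (5) by (4) and apply (B) to $F_l$. The result is the sum of $Q^{\ell(w)-N}$ over the pairs $(w,\omega)\in{}^IW\times\Omega$ with
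$$\theta F(w)\theta^{-1}=w\quad\text{and}\quad\theta F(\omega)\sigma(\theta)^{-1}=\omega.$$
By (1), these conditions say that $y=w\omega$ satisfies $\theta\cdot F(y)=y$.

**The average.** Lemma 1 now gives
$$\#\mathcal Z(K)=\sum_{y\in{}^IW\Omega}\frac{|\{\theta\in\Theta:\theta\cdot F(y)=y\}|}{|\Theta|}\;Q^{-a(y)}.$$
The fraction equals $1/|\Theta\cdot y|$ if $F(y)\in\Theta\cdot y$, and is $0$ otherwise. So each $F$-stable orbit $\xi\in\Xi$ contributes $Q^{-a(\xi)}$, and
$$\#\mathcal Z(\mathbb F_{q^v})=\sum_{\xi\in\Xi,\ f(\xi)\mid v}q^{-v\,a(\xi)}.\tag{6}$$

Finally, a $\Gamma$-orbit in $\Xi$ with invariants $a$ and $f$ contributes
$$\sum_{m\ge1}f\,q^{-afm}\,\frac{t^{fm}}{fm}=-\log\bigl(1-(q^{-a}t)^f\bigr)$$
to $\log Z(\mathcal Z,t)$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Let $K=\mathbb F_Q$ with $Q=p^v$, and put $c=h-d$. Let $R$ be the ring of Witt vectors of length $n$ over $K$, with Frobenius automorphism $\varphi$.

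Classical Dieudonné theory [De, Ch. III] (see also [La]) gives an anti-equivalence between $\mathsf{BT}_n^{h,d}(K)$ and the groupoid of triples $(M,\mathsf F,\mathsf V)$ such that:

- $M$ is a free $R$-module of rank $h$;
- $\mathsf F$ and $\mathsf V$ are $\varphi$-linear and $\varphi^{-1}$-linear endomorphisms of $M$ with $\mathsf{FV}=\mathsf{VF}=p$;
- on $M/pM$, the maps $\mathsf F$ and $\mathsf V$ have ranks $c$ and $d$.

The last condition says that $\dim M/\mathsf FM=d$ and that $\ker\mathsf F=\operatorname{im}\mathsf V$ on $M/pM$. This exactness is part of the definition for $n=1$ and is automatic for $n\ge2$.

Choose a basis of $M$ and write $\mathsf F=A\circ\varphi$ and $\mathsf V=\varphi^{-1}\circ C$. The groupoid becomes $[\mathrm{GL}_h(R)\backslash Y]$, where $\mathrm{GL}_h(R)$ acts by change of basis on
$$Y=\{(A,C)\in \mathrm{Mat}_h(R)^2: AC=CA=p,\ \operatorname{rk}(A\bmod p)=c,\ \operatorname{rk}(C\bmod p)=d\}.$$
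Its mass is $|Y|/|\mathrm{GL}_h(R)|$, so we only need $|Y|$. To find it, let the larger group $\mathrm{GL}_h(R)^2$ act on $Y$ by
$$(g,g')\cdot(A,C)=(gAg'^{-1},\,g'Cg^{-1}).$$

**This action is transitive.** Row and column operations bring $A$ to the form $\mathrm{diag}(1_c,A')$. The equations $AC=CA=p$ then force $C=\mathrm{diag}(p1_c,C')$ with $A'C'=p$. Since $C$ has rank $d$ modulo $p$, the block $C'$ is invertible. Acting by $(1,\mathrm{diag}(1_c,C'^{-1}))$ gives the pair
$$A_0=\mathrm{diag}(1_c,p1_d),\qquad C_0=\mathrm{diag}(p1_c,1_d).$$

**The stabiliser.** Comparing blocks in $gA_0=A_0g'$ and $g'C_0=C_0g$ shows that the stabiliser of $(A_0,C_0)$ consists of the pairs
$$g=\begin{pmatrix}\alpha&\beta\\ p\gamma&\delta\end{pmatrix},\qquad g'=\begin{pmatrix}\alpha&p\beta\\ \gamma&\delta\end{pmatrix},$$
with $\alpha\in\mathrm{GL}_c(R)$, $\delta\in\mathrm{GL}_d(R)$ and $\beta,\gamma$ arbitrary. By the orbit–stabiliser formula,
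$$\#\mathsf{BT}_n^{h,d}(K)=\frac{|\mathrm{GL}_h(R)|}{|\mathrm{GL}_c(R)|\,|\mathrm{GL}_d(R)|\,Q^{2ncd}}.$$

We have $|\mathrm{GL}_m(R)|=Q^{(n-1)m^2}|\mathrm{GL}_m(K)|$ and $h^2=c^2+d^2+2cd$, so $n$ cancels. Let $P\subset\mathrm{GL}_h$ be the standard parabolic subgroup with blocks of sizes $d$ and $c$. Using (B), we get
$$\#\mathsf{BT}_n^{h,d}(K)=\frac{|\mathrm{GL}_h(K)|}{|\mathrm{GL}_c(K)|\,|\mathrm{GL}_d(K)|\,Q^{2cd}}=Q^{-cd}\,\frac{|\mathrm{GL}_h(K)|}{|P(K)|}=\sum_{w\in{}^IW}p^{v(\ell(w)-cd)}.$$
Multiplying by $t^v/v$, summing over $v$ and exponentiating proves Theorem B. ∎

The stabiliser above is a form of the group familiar from [Va] and from truncated displays [La]. Parametrising Dieudonné modules by a two-sided orbit is also a known device; it underlies the random model of [CEZ].

## 5. Comparison with the formulation in [LZ]

### 5.1 The definitions of $\Xi$ and $a$ agree

Let $w_0$ be the longest element of $W$, and put $J=w_0\sigma(I)w_0^{-1}$. Here $\sigma$ acts on $W\rtimes\Omega$ through the canonical identification of the Weyl groups of different Borel pairs.

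*The action.* In [LZ], $\theta$ acts by $y\mapsto\theta y\hat\psi(\theta)^{-1}$. Here $\hat\psi(\theta)=w_1\sigma(\theta)w_1^{-1}$, and $w_1$ is the shortest element of $W_Jw_0W_{\sigma(I)}=w_0W_{\sigma(I)}$. Conjugation by $\sigma(\theta)$ preserves $S$ and $\sigma(I)$. It therefore preserves this coset and the length function, so it fixes $w_1$. Thus $\hat\psi(\theta)=\sigma(\theta)$, and the action is (1).

*The function $a$.* In [LZ], $a=N-\ell_{I,J}$, with $\ell_{I,J}$ defined as follows. Put $I'=\omega^{-1}I\omega$, and write $w\omega=\omega yz$ with $y$ shortest in $W_{I'}yW_J$ and $z\in W_J$. With $\Phi$ the root system,
$$\ell_{I,J}(w\omega)=\bigl|\{\alpha\in\Phi^+\smallsetminus\Phi_J:\ \omega y\alpha\in\Phi^-\smallsetminus\Phi_I\}\bigr|+\ell(z).$$
Since $\omega$ preserves $\Phi^-$, the condition on $\alpha$ reads $y\alpha\in\Phi^-\smallsetminus\Phi_{I'}$. Minimality of $y$ gives $y\Phi_J^+\subset\Phi^+$ and $y^{-1}\Phi_{I'}^-\subset\Phi^-$. So the set being counted is all of $\{\alpha\in\Phi^+:y\alpha\in\Phi^-\}$, and
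$$\ell_{I,J}(w\omega)=\ell(y)+\ell(z)=\ell(yz)=\ell(\omega^{-1}w\omega)=\ell(w).$$

The $\mathrm{SL}_2$ example in §3.2 of the 2017 preprint of [LZ] suggests that these two lengths can differ. The element used there acts by $-1$ on the roots, so it does not lie in $\Omega$.

### 5.2 The product over geometric isomorphism classes

The introduction of [LZ] also reads Theorem A as a product over geometric isomorphism classes of zips. In that reading, $a$ is the dimension of the automorphism group and $f$ is the degree of the smallest field over which there is a model. The labelling of these classes by $\Xi$ is the classification theorem of [PWZ1, PWZ2], which we neither use nor reprove. The product formula in this second form also has a short direct proof, which is not needed for §§3–4.

**Proposition 2.** *Let $K=\mathbb F_Q$ be a finite extension of $\mathbb F_q$, with Frobenius $F$. Let $x\in\hat G$ have reduced stabiliser $H\subset\hat E$. The zip defined by $x$ has a model over $K$ if and only if the orbit $\hat E\cdot x$ is $F$-stable. In that case its models have total mass $Q^{-\dim H}$.*

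*Proof.* We first show that $H^0$ is unipotent. Embed $\hat G$ in some $\mathrm{GL}_m$ over $\mathbb F_{q_0}$, and write $\mathrm{ch}$ for the characteristic polynomial. Conjugation by $\chi$ fixes $\hat L$ and contracts $U_+$ and $U_-$ to $1$, in opposite directions. Hence $\mathrm{ch}(lu)=\mathrm{ch}(l)$ for $l\in\hat L$ and $u\in U_\pm$.

If $(g,g')=(lu,\sigma(lu'))$ fixes $x$, then $g=xg'x^{-1}$, so
$$\mathrm{ch}(g)=\mathrm{ch}(g')=\sigma(\mathrm{ch}(l))=\sigma(\mathrm{ch}(g)).$$
Thus $\mathrm{ch}(g)$ has coefficients in the finite field $\mathbb F_{q_0}$. It is therefore constant on $H^0$, equal to $\mathrm{ch}(1)$. So $H^0$ is unipotent.

By (3), a model exists exactly when $eF(x)=x$ for some $e\in\hat E$, which is the first assertion. Fix such an $e$. The models then form the groupoid of $H$ acting on the pairs $(se,x)$, $s\in H$, by $s\mapsto hsF_e(h)^{-1}$. This is the groupoid (3) for the group $H$, with Frobenius $F_e$, acting on a point. By Lemma 1 and (U), its mass is $Q^{-\dim H}$. ∎

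Since $\dim H$ is the dimension of the automorphism group of the zip, summing over orbits gives (6) in the geometric reading. The product formula follows as at the end of §3.
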